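\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ren}{E_{\rm ren}}

\begin{document}

\title{On Tangent Geodesics at Vortices of Planar Minimizing Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimizers of a planar Ginzburg-Landau energy with vacuum manifold $N$ converge to a harmonic map with finitely many vortices. Blow-ups of this map at a vortex approach shortest closed geodesics of $N$ along subsequences. We determine whether the whole family of blow-ups converges, a question that goes back to Canevari. It does if $N$ is real analytic, and also if $N$ is an orientable surface with any smooth metric. In general it does not: for smooth metrics on $\RP$ arbitrarily close to the round one, we exhibit boundary data for which every limit of minimizers has a continuum of geometrically distinct tangent geodesics.
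\end{abstract}

\section{Introduction}

This paper concerns the behavior of a planar minimizing harmonic map near a topological singularity. Let $N$ be a smooth, closed, connected Riemannian manifold, isometrically embedded in $\R^\nu$. Let $\alpha$ be a nontrivial free homotopy class of loops $\gamma:\Sone=\R/2\pi\mathbb Z\to N$, and set
$$
E(\gamma)=\frac12\int_{\Sone}|\gamma'|^2,\qquad E_\alpha=\min_{\gamma\in\alpha}E(\gamma),\qquad \cZ=\{\gamma\in\alpha:E(\gamma)=E_\alpha\}.
$$
Thus $\cZ$ consists of the shortest closed geodesics in $\alpha$, parametrized with constant speed.

\begin{definition}\label{def}
A map $u\in W^{1,2}_{loc}(B_R(a)\setminus\{a\};N)$, where $a\in\R^2$, is a \emph{minimizing vortex} of class $\alpha$ if
\begin{enumerate}
\item on every compact annulus centered at $a$, it minimizes the Dirichlet integral among $N$-valued maps with the same boundary values;
\item its restrictions to circles centered at $a$ belong to $\alpha$;
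\item $\frac12\int_{B_{R/2}(a)\setminus B_r(a)}|\nabla u|^2\le E_\alpha\ln\frac1r+C$ as $r\to0$.
\end{enumerate}
A \emph{tangent geodesic} of $u$ is a uniform limit of the loops $\theta\mapsto u(a+re^{i\theta})$ along a sequence $r\to0$.
\end{definition}

Minimizing vortices arise from the functional
\begin{equation}\label{GL}
G_\eps(v)=\int_\Omega\left(\frac{|\nabla v|^2}{2}+\frac{W(v)}{\eps^2}\right),\qquad v:\Omega\subset\R^2\to\R^\nu,
\end{equation}
where $W\ge0$ vanishes exactly on $N$ and is nondegenerate in the sense of \cite{MRV2}. One may take $W={\rm dist}(\cdot,N)^2$. As $\eps\to0$, minimizers with fixed $N$-valued boundary data converge along a subsequence to a map that has finitely many singular points and is a minimizing vortex near each of them \cite{MRV2}.

Tangent geodesics always exist and lie in $\cZ$. The question is whether they depend on the sequence of radii. Our first result shows that they do not when the target is analytic.

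\begin{theorem}\label{analytic}
Suppose that $N$ and its metric are real analytic, and let $u$ be a minimizing vortex. Then $u$ has exactly one tangent geodesic $\sigma$. The loops $u(a+re^{i\theta})$ converge smoothly to $\sigma$, and there are $C,\kappa>0$ such that, for small $r$,
$$
\sup_\theta|u(a+re^{i\theta})-\sigma(\theta)|\le C|\ln r|^{-\kappa}.
$$
\end{theorem}

Analyticity can be replaced by a bound on the degeneracy of one tangent geodesic. This bound holds automatically on orientable surfaces.

\begin{theorem}\label{surface}
Let $N$ be smooth and let $u$ be a minimizing vortex. Suppose that, for some tangent geodesic, the space of periodic normal Jacobi fields has dimension at most one. Then $u$ has exactly one tangent geodesic. In particular, this is the case whenever $N$ is an orientable surface.
\end{theorem}

In both theorems uniqueness includes the parametrization. The last result shows that neither theorem extends to all smooth targets. Uniqueness already fails for the projective plane, and it fails for the images of the geodesics.

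\begin{theorem}\label{counter}
Every $C^\infty$ neighborhood of the round metric on $\RP$ contains a metric $g$ with the following property. There is a smooth non-contractible loop $\psi:\partial B_1\to N=(\RP,g)$ such that
\begin{enumerate}
\item some minimizing vortex on $B_1\setminus\{0\}$ with boundary values $\psi$ has a continuum of tangent geodesics with pairwise distinct images;
\item every limit, as $\eps\to0$, of minimizers of $G_\eps$ on $B_1$ with boundary values $\psi$ has one singular point, and has such a continuum of tangent geodesics there.
\end{enumerate}
\end{theorem}

The geodesics in this example have exactly two independent normal Jacobi fields, so the bound in Theorem \ref{surface} is optimal. Taking products with a constant map extends the first assertion to targets of every dimension $\ge2$.

For $N=\Sone$, the setting of Bethuel, Brezis and H\'elein \cite{BBH}, the limiting map is explicit and the question does not arise. For the round $\RP$, the vacuum manifold of the Landau-de Gennes theory of nematics, convergence to a geodesic along a sequence of radii was proved by Canevari \cite{Can} and by Golovaty and Montero \cite{GM}. Canevari left the convergence of the whole family as an open question. Monteil, Rodiac and Van Schaftingen \cite{MRV1,MRV2} developed the theory for arbitrary $N$. They too obtain tangent geodesics along subsequences, and they attach to a vortex an equivalence class of geodesics, its \emph{synharmony} class. Theorem \ref{counter} shows that this class cannot in general be replaced by a single limit. Theorems \ref{analytic} and \ref{surface} say when it can.

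In dimensions $n\ge3$, Simon \cite{Sim} proved uniqueness of tangent maps with an isolated singularity for analytic targets, and White \cite{Wh} gave a counterexample with a smooth target. Simon's theorem does not cover our problem. In logarithmic coordinates the harmonic map equation contains the term $(n-2)\partial_t u$, and his argument requires its coefficient to be nonzero. For $n=2$ the equation is conservative, and we rely on minimality instead. We do not treat vortices that are merely critical.

The competitors in the proof of Theorem \ref{analytic} are built from a gradient flow and the \L ojasiewicz inequality, an idea used for logarithmic epiperimetric inequalities in \cite{ESV}. The additional point here is that motion along rectifiable curves in $\cZ$ is free of cost. As in \cite{Wh}, the counterexample uses a perturbation that vanishes to infinite order. On a surface there is no spare direction in which to place a potential. We use instead a sequence of small anisotropic obstacles, each invisible to geodesics of one slope.

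Section 2 fixes notation and contains a criterion for convergence. Sections 3, 4 and 5 contain the proofs of Theorems \ref{analytic}, \ref{surface} and \ref{counter}, respectively.

\section{Notation}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Sone)$. The \emph{excess} of a loop $\gamma\in\alpha$ is
$$
X(\gamma)=E(\gamma)-E_\alpha\ge0 .
$$
A \emph{path} is a map $c\in W^{1,2}_{loc}(I\times\Sone;N)$, with $I$ an interval, such that $c(t)=c(t,\cdot)\in\alpha$ for almost every $t$. It is standard that in two dimensions this condition holds as soon as one boundary trace is an $H^1$ loop in $\alpha$. The \emph{action} of a path is
$$
\int_I(K+X)\,dt,\qquad K(t)=\tfrac12\|\partial_tc(t)\|^2,\quad X(t)=X(c(t)).
$$
For bounded $I$ it equals $\frac12\int|\nabla c|^2-E_\alpha|I|$.

Let $d(\gamma_0,\gamma_1)$ be the infimum of the actions of all paths from $\gamma_0$ to $\gamma_1$, of any finite duration. This is the quantity that defines synharmony in \cite{MRV1}. It satisfies the triangle inequality. Moreover,
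\begin{equation}\label{free}
d(\sigma_0,\sigma_1)=0\quad\text{if $\sigma_0,\sigma_1$ are joined by an $L^2$-Lipschitz curve in $\cZ$},
\end{equation}
since such a curve can be traversed arbitrarily slowly.

To a minimizing vortex we associate the path $c(t,\theta)=u(a+e^{-t+i\theta})$, defined for large $t$. By conformal invariance it minimizes the action on compact intervals. By condition 3 of Definition \ref{def},
$$
A(t)=\int_t^\infty(K+X)
$$
is finite. We denote the set of tangent geodesics by $\cL$.

\begin{lemma}\label{compact}
For large $t$ the path $c$ is smooth, with uniformly bounded derivatives of every order. The set $\cL$ is a nonempty, compact, connected subset of $\cZ$, and
\begin{equation}\label{momentum}
\langle\partial_tc,\partial_\theta c\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
The energy of $c$ on $[t,t+1]\times\Sone$ is uniformly bounded. Morrey's interior estimates for two-dimensional minimizers \cite{Mor} therefore give the bounds on the derivatives. The functions $K$ and $X$ are nonnegative and integrable, and have bounded derivatives, so they tend to zero. Hence $\cL\subset\cZ$. As the limit set of a precompact curve, $\cL$ is nonempty, compact and connected.

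Since $\partial_t^2c+\partial_\theta^2c$ is normal to $N$,
$$
\frac{d}{dt}\langle\partial_tc,\partial_\theta c\rangle=-\langle\partial_\theta^2c,\partial_\theta c\rangle+\langle\partial_tc,\partial_\theta\partial_tc\rangle=0 .
$$
The constant is zero because $K\to0$.
\end{proof}

\begin{lemma}\label{short}
If $\gamma_0,\gamma_1\in\alpha$ have bounded energy and are sufficiently close in $H^1$, then they are joined by a path of duration one whose action is at most
$$
X(\gamma_0)+X(\gamma_1)+C\|\gamma_1-\gamma_0\|_{H^1}^2 .
$$
If $H^1$ norms are computed in a fixed embedding of $N$, the constants are uniform over $C^2$-bounded families of uniformly equivalent metrics.
\end{lemma}

\begin{proof}
Let $\pi_N$ be the nearest point projection onto $N$, let $w=\gamma_1-\gamma_0$, and set $\gamma_t=\pi_N(\gamma_0+tw)$. Since $H^1(\Sone)\subset L^\infty$, we have
$$
\|\partial_t\gamma_t\|_{H^1}\le C\|w\|_{H^1},\qquad \|\partial_t^2\gamma_t\|_{H^1}\le C\|w\|_{H^1}^2 .
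$$
Hence both $K$ and $|\frac{d^2}{dt^2}E(\gamma_t)|$ are at most $C\|w\|_{H^1}^2$. The second bound gives $X(\gamma_t)\le X(\gamma_0)+X(\gamma_1)+C\|w\|^2_{H^1}$.
\end{proof}

The next lemma is the criterion behind both uniqueness theorems.

\begin{lemma}\label{criterion}
Let $\sigma\in\cL$. Suppose that there are $p\in(\frac12,1]$ and an $H^1$ neighborhood $\mathcal U$ of $\sigma$ such that
\begin{equation}\label{epi}
d(\gamma,\sigma)\le CX(\gamma)^p\qquad\text{for all }\gamma\in\mathcal U .
\end{equation}
Then $\cL=\{\sigma\}$, and $\|c(t)-\sigma\|\le Ct^{-\kappa}$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
We first show that $A(t)\le d(c(t),\sigma)$. Choose $T_j\to\infty$ with $c(T_j)\to\sigma$, and take any path from $c(t)$ to $\sigma$. For large $j$, form a competitor on $[t,T_j]$ by following this path, resting at $\sigma$, and moving to $c(T_j)$ during the last unit of time. Resting costs nothing, and the last step costs $o(1)$ by Lemma \ref{short}. The claim follows from minimality.

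Thus, while $c(t)\in\mathcal U$, we have $A\le CX^p\le C|A'|^p$. If $A$ vanishes at some time, then $c$ is constant afterwards and we are done. Otherwise
$$
\|\partial_tc\|\le\sqrt{2|A'|}\le C|A'|\,A^{-1/(2p)}=-C'\frac{d}{dt}A^{1-1/(2p)} .
$$
So the $L^2$ length traveled after a time $t_1$, until $c$ leaves $\mathcal U$, is at most $C'A(t_1)^{1-1/(2p)}$.

By Lemma \ref{compact}, the $L^2$ and $H^1$ topologies coincide on the closure of the curve $c$. Taking $t_1=T_j$ with $j$ large, we see that $c$ never leaves $\mathcal U$ and has finite length. Hence it converges, necessarily to $\sigma$. Finally, $A'\le-C^{-1}A^{1/p}$ implies that $A$, and with it the remaining length, decays at least like a power of $t$.
\end{proof}

\section{Proof of Theorem \ref{analytic}}

Fix $\sigma\in\cL$. We verify \eqref{epi} using the classical reduction to broken geodesics \cite{Mil}.

Let $q$ be a large integer and $\theta_i=2\pi i/q$. Write $\xi(\gamma)=(\gamma(\theta_i))_{i=1}^q\in N^q$. For $x$ near $\xi(\sigma)$, let $P(x)$ be the loop that joins $x_i$ to $x_{i+1}$ on $[\theta_i,\theta_{i+1}]$ by the shortest geodesic, with constant speed. Then $P$ is a smooth map into $H^1$, and $P(\xi(\sigma))=\sigma$. The function
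$$
F(x)=X(P(x))=\frac{q}{4\pi}\sum_{i=1}^q{\rm dist}_N(x_i,x_{i+1})^2-E_\alpha
$$
is nonnegative and real analytic near $\xi(\sigma)$. It vanishes at $x$ exactly when $P(x)\in\cZ$.

\begin{lemma}\label{polygon}
If $q$ is large and $\gamma$ is close to $\sigma$ in $H^1$, then $F(\xi(\gamma))\le X(\gamma)$ and
$$
d\big(\gamma,P(\xi(\gamma))\big)\le CX(\gamma).
$$
\end{lemma}

\begin{proof}
Let $\eta=P(\xi(\gamma))$ and $w=\gamma-\eta$, so that $w$ vanishes at each $\theta_i$. Integrating by parts on each interval,
$$
E(\gamma)-E(\eta)=\frac12\int|w'|^2-\sum_i\int_{\theta_i}^{\theta_{i+1}}\eta''\cdot w .
$$
The vector $\eta''$ is normal to $N$ at $\eta$. We may assume that $|\eta'|\le|\sigma'|+1$, so $\eta''$ is bounded independently of $q$. The normal component of $w$ is at most $C|w|^2$, because both $\gamma$ and $\eta$ lie on $N$. Since $\int|w|^2\le4q^{-2}\int|w'|^2$, for large $q$ we obtain
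$$
\frac14\int|w'|^2\le E(\gamma)-E(\eta)\le X(\gamma).
$$
Now apply Lemma \ref{short}.
\end{proof}

\begin{lemma}\label{flow}
There is $p\in(\frac12,1]$ such that $d(P(x),\sigma)\le CF(x)^p$ for all $x$ near $\xi(\sigma)$.
\end{lemma}

\begin{proof}
By the \L ojasiewicz inequality \cite{Loj}, there is $\vartheta\in[\frac12,1)$ such that $|\nabla F|\ge C^{-1}F^\vartheta$ near $\xi(\sigma)$. Along the negative gradient flow of $F$, the speed is then at most $-C\frac{d}{dt}F^{1-\vartheta}$. So the trajectory starting at $x$ has length at most $L=CF(x)^{1-\vartheta}$, stays near $\xi(\sigma)$, and ends at a zero $z$ of $F$.

If $F(x)>0$, traverse this trajectory with constant speed in time $T=L/\sqrt{F(x)}$ and apply $P$. The excess never exceeds $F(x)$, so
$$
d(P(x),P(z))\le C\frac{L^2}{T}+TF(x)\le CF(x)^{3/2-\vartheta}.
$$
If $F(x)=0$, take $z=x$.

It remains to check that $d(P(z),\sigma)=0$. In an analytic chart, the zeros of $F$ in a small closed ball around $\xi(\sigma)$ form a compact semianalytic set. This set has finitely many components, so $z$ lies in the component of $\xi(\sigma)$ once $x$ is close enough to $\xi(\sigma)$. Any two points of a compact connected subanalytic set are joined within it by a rectifiable curve \cite[\S6]{BM}. We apply $P$ to such a curve and use \eqref{free}. The lemma follows with $p=\frac32-\vartheta$.
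\end{proof}

Lemmas \ref{polygon} and \ref{flow} give \eqref{epi}. By Lemma \ref{criterion}, $c(t)\to\sigma$ in $L^2$ at a polynomial rate in $t=|\ln r|$. Interpolation with the bounds of Lemma \ref{compact} gives smooth convergence and, with a smaller $\kappa$, the uniform estimate. \qed

\section{Proof of Theorem \ref{surface}}

Let $\sigma\in\cL$. The second variation of $E$ at $\sigma$ is nonnegative, and its kernel is spanned by $\sigma'$ and the periodic normal Jacobi fields. On an orientable surface the normal bundle of $\sigma$ is trivial. The normal Jacobi operator is then a nonnegative scalar periodic Schr\"odinger operator, whose lowest eigenvalue is simple. So the last assertion of the theorem follows from the first.

Assume now that $\sigma$ satisfies the hypothesis. Let $J$ span the normal Jacobi fields, with $\|J\|=1$. If there are none, the variable $s$ below is simply omitted. Write $R_\phi\gamma=\gamma(\cdot+\phi)$, and let $\cO=\{R_\phi\sigma:\phi\in\R\}$. The proof has three steps.

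\medskip
\emph{Step 1: Coordinates near $\cO$.} For $\gamma$ close to $\cO$ in $L^2$, the equations
$$
\langle\gamma,R_\phi\sigma'\rangle=0,\qquad s=\langle\gamma,R_\phi J\rangle-\langle\sigma,J\rangle
$$
locally define $\phi$ and $s$ as smooth functions of $\gamma\in L^2$. This follows from the implicit function theorem, since $\langle\sigma,\sigma''\rangle=-\|\sigma'\|^2\ne0$. A rotation that fixes $\sigma$ maps $J$ to $\pm J$, so $|s|$ is well defined on a whole neighborhood of $\cO$.

The second variation at $\sigma$ is coercive on the fields orthogonal to $\sigma'$ and $J$. Hence, for small $s$, the energy has a unique nondegenerate minimizer $\sigma_s$ among the loops near $\sigma$ that satisfy
$$
\langle\gamma,\sigma'\rangle=0,\qquad\langle\gamma-\sigma,J\rangle=s .
$$
We have $\sigma_0=\sigma$. The loop $\sigma_s$ solves the geodesic equation with two smooth Lagrange multiplier terms, so it is smooth in $(s,\theta)$. Consequently every $\gamma$ close to $\cO$ in $H^1$ can be written as
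\begin{equation}\label{split}
\gamma=R_\phi(\sigma_s+w),\qquad X(\sigma_s)+C^{-1}\|w\|_{H^1}^2\le X(\gamma).
\end{equation}

If there is no $J$, then \eqref{split}, Lemma \ref{short} and \eqref{free} give \eqref{epi} with $p=1$, and we are done. From now on we assume that $J$ exists.

\medskip
\emph{Step 2: $\cL\subset\cO$.} Suppose not. By \eqref{split}, every element of $\cL$ near $\cO$ has the form $R_\phi\sigma_s$ with $\sigma_s\in\cZ$. Since $\cL$ is connected, $|s|$ takes all small positive values on $\cL$.

Let $\Sigma$ be the closed set of small $s$ for which some rotation of $\sigma_s$ lies in $\cL$. Then $\Sigma\cup(-\Sigma)$ contains an interval, and hence $\Sigma$ has an interior point $s_*$. Choose $\sigma_*=R_{\phi_*}\sigma_{s_*}\in\cL$.

For $\gamma$ near $\sigma_*$, the loop $R_\phi\sigma_s$ in \eqref{split} is joined to $\sigma_*$ by a smooth curve in $\cZ$. By Lemma \ref{short} and \eqref{free}, $d(\gamma,\sigma_*)\le CX(\gamma)$. Lemma \ref{criterion} then shows that $\cL$ is a single point. That point is $\sigma\in\cO$, a contradiction.

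\medskip
\emph{Step 3: Convergence of the phase.} By Step 2, for large $t$ we can write $c(t)=R_{\phi(t)}(\sigma_{s(t)}+w(t))$, where $s\to0$ and
$$
|\phi'|+|s'|\le C\sqrt K,\qquad\|w\|_{H^1}\le C\sqrt X .
$$
Let $\tau_s=\partial_\theta\sigma_s$. Differentiating $R_{-\phi}c=\sigma_s+w$ gives
$$
R_{-\phi}\partial_tc=\phi'(\tau_s+\partial_\theta w)+s'\partial_s\sigma_s+\partial_tw .
$$
By \eqref{momentum},
$$
\langle R_{-\phi}\partial_tc,\tau_s\rangle=-\langle R_{-\phi}\partial_tc,\partial_\theta w\rangle=O(K+X).
$$
Taking the inner product of the previous identity with $\eta_s=\tau_s/\|\tau_s\|^2$, we find
$$
\frac{d}{dt}\left(\phi+\int_0^s\langle\partial_r\sigma_r,\eta_r\rangle\,dr+\langle w,\eta_s\rangle\right)=O(K+X).
$$
The right-hand side is integrable, and the last two terms in the parentheses tend to zero. Hence $\phi(t)$ converges, and so does $c(t)$. \qed

\section{Proof of Theorem \ref{counter}}

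As in \cite{GM}, we identify $[n]\in\RP=\mathbb S^2/\pm$ with the projection matrix $n\otimes n$. All $H^1$ norms in this section are computed in this embedding. Let $g_0$ be the metric of curvature one, and let $\alpha$ be the non-contractible class.

A \emph{parametrized line} is a loop $[e_1\cos\frac\theta2+e_2\sin\frac\theta2]$ with $e_1,e_2$ orthonormal. These are the minimizers in $\alpha$ for $g_0$, and their energy is $\pi/4$. We write $X_0$ for the excess with respect to $g_0$. In the affine coordinates $(x,y)=[x:y:1]$, let $\ell(h,m)$ be the projective line $y=h+mx$.

\subsection*{The metric}

For $k\ge1$ set
$$
h_k=2^{-k},\qquad r_k=\frac{h_k}{16},\qquad m_k=\frac{(-1)^k}{2},\qquad \delta_k=\exp\big(-(3/2)^k\big).
$$
Let $U=\{[n]:|n_2|>|n_1|\}$. Fix a smooth function $\rho\ge0$, as small in $C^\infty$ as we wish, such that
\begin{equation}\label{rho}
\{\rho>0\}=U,\qquad\rho\le\delta_{k+1}^4\ \text{ on }\{x^2+y^2\le25h_k^2\}\ \text{ for every }k .
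\end{equation}
To construct it, cover $U$ by countably many discs compactly contained in $U$, and add bump functions on them with small coefficients. Each disc meets only finitely many of the sets in \eqref{rho}, because $(0,0)\notin U$.

Let $\chi\ge0$ be a smooth function equal to $1$ on $B_1$ and supported in $B_2$. Define
\begin{equation}\label{metric}
g=(1+\rho)g_0+\sum_{k\ge k_0}e^{-k^2}\chi_k\,\omega_k\otimes\omega_k,
\end{equation}
where
$$
\chi_k=\chi\Big(\frac{x}{r_k},\frac{y-h_k}{r_k}\Big),\qquad\omega_k=dy-m_k\,dx .
$$
The supports of the $\chi_k$ are disjoint and lie in $U$. The $k$-th term has $C^j$ norm at most $C_j2^{jk}e^{-k^2}$. Hence $g$ is smooth, and it tends to $(1+\rho)g_0$ in $C^\infty$ as $k_0\to\infty$. Below, $k_0$ is taken large. The constants $C$ and $c_0>0$ may change from line to line and may depend on $\rho$, but not on $k_0$ or $k$.

We have $g\ge g_0$, with equality outside $U$. The lines that avoid $U$ are the lines $\ell(0,m)$ with $|m|\le1$. Therefore $E_\alpha=\pi/4$ and $X\ge X_0$, and $\cZ$ consists of the parametrized lines with these images. The metric $(1+\rho)g_0$ has the same set of minimizers.

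\begin{lemma}\label{coercive}
If $\gamma\in\alpha$ and $X_0(\gamma)$ is small, then $\|\gamma-\sigma\|_{H^1}^2\le CX_0(\gamma)$ for some parametrized line $\sigma$.
\end{lemma}

\begin{proof}
Lift $\gamma$ to a curve $n$ in $\mathbb S^2$ with $n(\theta+2\pi)=-n(\theta)$. Write
$$
n=e_1\cos\tfrac\theta2+e_2\sin\tfrac\theta2+w,
$$
where $w$ contains only frequencies $\ge\frac32$. Since $|n|=1$,
$$
X_0(\gamma)=\frac12\int_0^{2\pi}\Big(|n'|^2-\frac14|n|^2\Big)=\frac12\int_0^{2\pi}\Big(|w'|^2-\frac14|w|^2\Big)\ge\frac49\int_0^{2\pi}|w'|^2 .
$$
In particular $|e_1\cos\frac\theta2+e_2\sin\frac\theta2|=1+O(\sqrt{X_0})$ for every $\theta$. So $(e_1,e_2)$ is within $C\sqrt{X_0}$ of an orthonormal pair.
\end{proof}

To follow a path we use the matrix
$$
M(\gamma)=I_3-\frac1\pi\int_0^{2\pi}n\otimes n\,d\theta .
$$
For a parametrized line, $M$ is the projection onto the normal of the corresponding plane in $\R^3$. The normal for $\ell(h,m)$ is $(m,-1,h)$. Hence the functions
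$$
h(\gamma)=-\frac{M_{23}}{M_{22}},\qquad m(\gamma)=-\frac{M_{12}}{M_{22}}
$$
recover the height and the slope of a line. Fix $\eta>0$ such that $M_{22}\ge\frac1{10}$, $|h|\le1$ and $|m|\le2$ on the $\eta$-neighborhood $\cV$ of the compact set $M(\cZ)$. Along any path,
\begin{equation}\label{speed}
\Big|\frac{dM}{dt}\Big|\le C\sqrt K,\qquad\text{and hence}\qquad\Big|\frac{dh}{dt}\Big|\le C\sqrt K\ \text{ while }M\in\cV .
\end{equation}

\begin{lemma}\label{confine}
There is $c_0>0$ with the following property. If a path has action less than $c_0$ and initially ${\rm dist}(M,M(\cZ))\le\eta/2$, then $M$ remains in $\cV$.
\end{lemma}

\begin{proof}
The excess $X$ is at least the excess for $(1+\rho)g_0$. By compactness of minimizing sequences, the latter is bounded below by a positive constant on the loops with ${\rm dist}(M,M(\cZ))\ge\eta/2$. Now use \eqref{speed} and $K+X\ge2\sqrt{KX}$.
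\end{proof}

The next two lemmas describe the obstacles. A loop of very small excess at height $h_k$ must have slope close to $m_k$. On the other hand, lines of the right slopes pass all the obstacles at very small cost. Put $\Gamma_k=e^{k^2}r_k^{-2}$.

\begin{lemma}\label{barrier}
Let $k\ge k_0$. Suppose that $\gamma\in\alpha$ satisfies
$$
M(\gamma)\in\cV,\qquad|h(\gamma)-h_k|\le r_k/4,\qquad X(\gamma)\le\Gamma_k^{-2}.
$$
Then there is a parametrized line $\sigma^*$ with image $\ell(h^*,m_k)$ such that
$$
|h^*-h_k|\le r_k/2,\qquad\|\gamma-\sigma^*\|_{H^1}^2\le\Gamma_kX(\gamma).
$$
\end{lemma}

\begin{proof}
Write $X=X(\gamma)$ and take $\sigma$ from Lemma \ref{coercive}. Then $\|\gamma-\sigma\|_{H^1}\le C\sqrt X=o(r_k)$. So the image of $\sigma$ is a line $\ell(h^*,m^*)$ with $|h^*-h_k|\le r_k/2$ and $|m^*|\le3$.

On an interval $I$ of length $c_0r_k$, the loop $\sigma$ stays within $3r_k/4$ of $(0,h_k)$. Hence $\chi_k(\gamma)=1$ on $I$. On this interval we also have
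$$
|\omega_k(\sigma')|\ge c_0|m^*-m_k|,\qquad|\omega_k(\gamma')-\omega_k(\sigma')|\le C\big(|\gamma'-\sigma'|+|\gamma-\sigma|\big).
$$
By \eqref{metric}, $\frac12e^{-k^2}\int_I\omega_k(\gamma')^2\le X$. Therefore
$$
c_0r_k|m^*-m_k|^2\le\int_I\omega_k(\sigma')^2\le2\int_I\omega_k(\gamma')^2+CX\le Ce^{k^2}X .
$$
Rotate $\sigma$ about the point $(0,h^*)$ until its slope is $m_k$, and call the result $\sigma^*$. The angle is at most $C|m^*-m_k|$, so
$$
\|\gamma-\sigma^*\|_{H^1}^2\le Ce^{k^2}r_k^{-1}X\le\Gamma_kX .\qedhere
$$
\end{proof}

\begin{lemma}\label{valley}
Let $k\ge k_0$, and let $\sigma^*$ be a parametrized line with image $\ell(h^*,m_k)$, where $|h^*-h_k|\le r_k/2$. Then $X(\sigma^*)\le C\delta_{k+1}^4$. Moreover, there is a path on $[0,\infty)$ that starts at $\sigma^*$ and has action at most $C\delta_{k+1}^2$.
\end{lemma}

\begin{proof}
We move through parametrized lines $\ell(h,m)$ in stages $j=k,k+1,\dots$. In stage $j$ we first lower $h$ to $\frac34h_j$, keeping $m=m_j$. We then change $m$ linearly to $m_{j+1}$, keeping $h$ fixed. Throughout this stage, $\frac34h_j\le h\le\frac32h_j$ and $|m|\le\frac12$.

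A line with $|m|\le\frac12$ meets the support of $\chi_i$ only if $|h-h_i|<h_i/4$. In stage $j$ this can happen only when $i=j$ and $m=m_j$, and then $\omega_j$ vanishes along the line. So the sum in \eqref{metric} contributes nothing to the energy.

The line meets $U$ only where $|x|<|h+mx|$. This forces $|x|,|y|<2h\le3h_j$. By \eqref{rho}, $X\le C\delta_{j+1}^4$ throughout stage $j$.

Each stage can be carried out along a curve of $L^2$ length at most $C$. Traversing it with constant speed in time $\delta_{j+1}^{-2}$ costs at most $C\delta_{j+1}^2$. Summing over $j\ge k$ completes the proof.
\end{proof}

\subsection*{The minimizers}

Let $\psi$ be a parametrized line with image $\ell(h_{k_0},m_{k_0})$. For $a\in B_1$, let $\mathcal R_a$ be the set of maps $u\in W^{1,2}_{loc}(\overline{B_1}\setminus\{a\};N)$ with boundary values $\psi$ and finite renormalized energy
$$
\ren(u)=\lim_{r\to0}\left(\frac12\int_{B_1\setminus B_r(a)}|\nabla u|_g^2-\frac\pi4\ln\frac1r\right).
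$$
The limit exists in $(-\infty,\infty]$, since the expression is monotone for small $r$. For $a=0$ it is the action of the associated path on $[0,\infty)$. Writing $\delta=\delta_{k_0+1}$, Lemma \ref{valley} gives
\begin{equation}\label{upper}
X(\psi)\le C\delta^4,\qquad\inf_{\mathcal R_0}\ren\le C\delta^2 .
\end{equation}

\begin{proposition}\label{wander}
Let $k_0$ be large. Suppose that $u$ minimizes $\ren$ in $\mathcal R_a$ and that $\ren(u)\le\inf_{\mathcal R_0}\ren$. Then every line $\ell(0,m)$ with $|m|\le\frac12$ is the image of a tangent geodesic of $u$.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\medskip
\emph{Step 1: Initial estimates.} Extend $u$ outside $B_1$ by $\psi(x/|x|)$, and consider $c(t,\theta)=u(a+e^{-t+i\theta})$ for $t\ge-\ln4$.

Describe $\partial B_4(a)$ in polar coordinates about the origin by $|x|=R(\theta)$. Then $1<R<5$ and $R(\theta)R(\theta+\pi)=16-|a|^2$. Since $|\psi'|_g^2\ge|\psi'|_{g_0}^2=\frac14$,
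$$
\frac12\int_{B_4(a)\setminus B_1}|\nabla u|_g^2=\frac12\int_0^{2\pi}|\psi'|_g^2\ln R\,d\theta\le\frac\pi8\ln(16-|a|^2)+X(\psi)\ln5 .
$$
Therefore
$$
0\le A(-\ln4)\le\ren(u)+\frac\pi8\ln\Big(1-\frac{|a|^2}{16}\Big)+X(\psi)\ln5 .
$$
By \eqref{upper}, this gives $|a|\le C\delta$ and $A(-\ln4)\le C\delta^2$.

The loop $c(-\ln4)$ is uniformly within $C|a|$ of $\psi$. Put $t_0=\ln2$. Integrating \eqref{speed}, we obtain
$$
|M(c(t_0))-M(\psi)|\le C\delta .
$$
Since ${\rm dist}(M(\psi),M(\cZ))\le Ch_{k_0}$, Lemma \ref{confine} shows that $M(c(t))\in\cV$ for all $t\ge t_0$.

For $t\ge t_0$ the circles lie inside $B_1$. By minimality, $A(t)$ is then at most the action of any path on $[t,\infty)$ that starts at $c(t)$. In particular, $u$ is a minimizing vortex near $a$. By Lemma \ref{compact}, $h(c(t))\to0$.

\medskip
\emph{Step 2: Crossing the obstacles.} We construct nondecreasing times $t_k\ge t_0$, for $k>k_0$, such that
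\begin{equation}\label{induct}
h(c(t_k))\ge h_k+\frac{r_k}{4},\qquad A(t_k)\le\delta_k .
\end{equation}
By Step 1 we may take $t_{k_0+1}=t_0$.

Assume \eqref{induct} for some $k$. Since $h(c(t))\to0$, there is a compact interval $I\subset[t_k,\infty)$ on which $|h-h_k|\le r_k/4$ and across which $h$ changes by $r_k/2$. By \eqref{speed},
$$
\delta_k\ge2\int_I\sqrt{KX}\ge c_0r_k\min_I\sqrt X .
$$
Let $t_{k+1}\in I$ attain the minimum. Then
$$
X(t_{k+1})\le C\delta_k^2r_k^{-2}\le\Gamma_k^{-2},
$$
so Lemma \ref{barrier} applies to $c(t_{k+1})$. It provides a parametrized line $\sigma_k^*$ of slope $m_k$.

We compare $c$ on $[t_{k+1},\infty)$ with the path that first moves to $\sigma_k^*$ as in Lemma \ref{short} and then continues as in Lemma \ref{valley}. This gives
$$
A(t_{k+1})\le C\Gamma_kr_k^{-2}\delta_k^2+C\delta_{k+1}^2\le\delta_{k+1}.
$$
The last inequality holds for large $k_0$, because $\delta_k^2=\delta_{k+1}^{4/3}$ and $\Gamma_kr_k^{-2}\delta_{k+1}^{1/3}\to0$. Also
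$$
h(c(t_{k+1}))\ge h_k-\frac{r_k}4\ge h_{k+1}+\frac{r_{k+1}}4 .
$$
This proves \eqref{induct} for $k+1$.

\medskip
\emph{Step 3: Conclusion.} Lemma \ref{barrier} gives $\|c(t_{k+1})-\sigma_k^*\|_{H^1}^2\le\Gamma_k^{-1}$. Hence
$$
m(c(t_{k+1}))-\frac{(-1)^k}{2}\to0 .
$$
The function $m(c(t))$ is continuous, so $t_k\to\infty$. Thus $\cL$ contains loops of slopes $\frac12$ and $-\frac12$. Since $\cL$ is a connected subset of $\cZ$, it contains loops of all intermediate slopes.
\end{proof}

The action is nonnegative and weakly lower semicontinuous on bounded intervals. Hence $\ren$ has a minimizer in $\mathcal R_0$, and Proposition \ref{wander} gives the first assertion of Theorem \ref{counter}.

For the second assertion we use the main theorem of \cite{MRV2}. Since $\alpha$ is the only nontrivial class, in our setting it reads as follows. Any limit $u_*$ of minimizers of $G_\eps$ belongs to $\mathcal R_a$ for a single point $a\in B_1$. Among all maps $u$ in $\bigcup_{b\in B_1}\mathcal R_b$, it minimizes $\ren(u)+Q(\sigma_u)$, where $\sigma_u\in\cZ$ is any tangent geodesic of $u$ and
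$$
Q(\sigma)=\lim_{R\to\infty}\Big(\min\big\{G_1(v;B_R):v(Re^{i\theta})=\sigma(\theta)\big\}-E_\alpha\ln R\Big).
$$
Moreover, the core energy $Q$ takes the same value at synharmonic geodesics, that is, at geodesics with $d(\sigma_0,\sigma_1)=0$.

Our set $\cZ$ has two components, exchanged by $\theta\mapsto-\theta$, and each is connected by smooth curves. By \eqref{free}, $Q$ is constant on each component. The two constants agree, because $G_1$ is invariant under reflections of the plane. Hence $u_*$ minimizes $\ren$ over $\bigcup_b\mathcal R_b$, and Proposition \ref{wander} applies to it. This completes the proof of Theorem \ref{counter}. \qed

\begin{remark}
The metric $g$ agrees with $g_0$ to infinite order along every geodesic in $\cZ$. These geodesics therefore have the same Jacobi fields as lines in the round $\RP$, where the periodic normal Jacobi fields form a space of dimension two.
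\end{remark}

\begin{thebibliography}{99}

\bibitem{BBH}
F.~Bethuel, H.~Brezis, and F.~H\'elein.
\newblock {\em Ginzburg-Landau vortices}.
\newblock Birkh\"auser, Boston, 1994.

\bibitem{BM}
E.~Bierstone and P.~D. Milman.
\newblock Semianalytic and subanalytic sets.
\newblock {\em Publ. Math. IH\'ES}, 67:5--42, 1988.

\bibitem{Can}
G.~Canevari.
\newblock Biaxiality in the asymptotic analysis of a 2D Landau-de Gennes model for liquid crystals.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 21:101--137, 2015.

\bibitem{ESV}
M.~Engelstein, L.~Spolaor, and B.~Velichkov.
\newblock (Log-)epiperimetric inequality and regularity over smooth cones for almost area-minimizing currents.
\newblock {\em Geom. Topol.}, 23:513--540, 2019.

\bibitem{GM}
D.~Golovaty and J.~A. Montero.
\newblock On minimizers of a Landau-de Gennes energy functional on planar domains.
\newblock {\em Arch. Ration. Mech. Anal.}, 213:447--490, 2014.

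\bibitem{Loj}
S.~\L ojasiewicz.
\newblock {\em Ensembles semi-analytiques}.
\newblock IH\'ES notes, 1965.

\bibitem{Mil}
J.~Milnor.
\newblock {\em Morse theory}.
\newblock Princeton University Press, 1963.

\bibitem{MRV1}
A.~Monteil, R.~Rodiac, and J.~Van Schaftingen.
\newblock Renormalised energies and renormalisable singular harmonic maps into a compact manifold on planar domains.
\newblock {\em Math. Ann.}, 383:1061--1125, 2022.

\bibitem{MRV2}
A.~Monteil, R.~Rodiac, and J.~Van Schaftingen.
\newblock Ginzburg-Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold.
\newblock {\em Arch. Ration. Mech. Anal.}, 242:875--935, 2021.

\bibitem{Mor}
C.~B. Morrey.
\newblock The problem of Plateau on a Riemannian manifold.
\newblock {\em Ann. of Math.}, 49:807--851, 1948.

\bibitem{Sim}
L.~Simon.
\newblock Asymptotics for a class of non-linear evolution equations, with applications to geometric problems.
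\newblock {\em Ann. of Math.}, 118:525--571, 1983.

\bibitem{Wh}
B.~White.
\newblock Nonunique tangent maps at isolated singularities of harmonic maps.
\newblock {\em Bull. Amer. Math. Soc.}, 26:125--129, 1992.

\end{thebibliography}

\end{document}
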